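\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VD}{\textup{(VD)}}
\newcommand{\VC}{\textup{(VC)}}
\newcommand{\RVD}{\textup{(RVD)}}
\newcommand{\ALC}{\textup{(ALC)}}
\newcommand{\PI}{\ensuremath{\operatorname{PI}(\Psi)}}
\newcommand{\CAP}{\ensuremath{\operatorname{cap}(\Psi)_{\le}}}
\newcommand{\FVG}{\ensuremath{\operatorname{FVG}(\Psi)}}
\newcommand{\IFVG}{\ensuremath{\operatorname{IFVG}(\Psi)}}

\begin{document}

\title{A sharp volume growth condition for connectivity of annuli}
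\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaschek and Murugan proved that volume doubling, a Poincar\'e inequality, a capacity upper bound and fast volume growth together force annuli to be connected. We show that fast growth is needed only intermittently, and that the intermittent condition is necessary and sufficient for the volumes of balls to force this conclusion. We also remove the doubling hypothesis for geodesic spaces, and show that it cannot simply be omitted for general metrics. As an application, we prove that fast volume growth forces the conformal dimension to be at least two, which is optimal.
\end{abstract}

\maketitle

\section*{Contents}
1. Introduction

2. From chains to curves

3. From disconnected annuli to slow volume growth

4. From slow volume growth to disconnected annuli

5. Examples

6. Applications

References

\section{Introduction}

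In this work, we determine how fast the volumes of balls must grow for a Poincar\'e inequality and a capacity estimate to force connectivity of annuli. Connectivity of this kind is a hypothesis in the stability theory of Harnack inequalities of Grigor'yan and Saloff-Coste \cite{GS}, and in Mackay's lower bound on conformal dimension \cite{Mac}.

The setting comes from diffusions on fractals. There, a ball of radius $r$ typically has volume of order $r^{d_f}$, and the diffusion leaves it in a time of order $r^\beta$. For volume doubling spaces, sub-Gaussian heat kernel estimates are equivalent to a Poincar\'e inequality together with a capacity upper bound. This was conjectured by Grigor'yan, Hu and Lau (see \cite{GHL}) and proved recently by Eriksson-Bique \cite{Eri}. Jaschek and Murugan \cite{JM} showed that these three conditions imply connectivity of annuli under a fast volume growth condition, which reads $d_f\ge\beta$ for power functions. They noted that Delmotte's gluing construction \cite{Del} gives counterexamples when $d_f<\beta$. This settles the case of power functions. For general volume growth, we shall see that the true threshold is much lower.

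We mention some other related works. For the classical Poincar\'e inequality, connectivity of annuli was derived from doubling and a power bound on volume ratios by Haj{\l}asz and Koskela \cite{HaK}, Korte \cite{Kor}, Minerbe \cite{Min} and Tewodrose \cite{Tew}. In the opposite direction, Heinonen and Koskela \cite{HeK} showed that the Poincar\'e inequality survives gluing along large sets. Bj\"orn, Bj\"orn and Christensen \cite{BBC} characterized, by a measure decay condition, when it survives gluing at a single point. Lower bounds on conformal dimension from moduli of curve families go back to Pansu and Tyson; see \cite{Tys}. The Ahlfors regular conformal dimension, which is at least as large as the one considered here, has been related to energies by Kigami \cite{Kig} and by Anttila and Eriksson-Bique \cite{AE}.

\subsection{Main results}

Let $(X,d)$ be a metric space with at least two points in which closed balls are compact. This is automatic for a complete space that carries a doubling measure, and for a complete locally compact length space. Let $m$ be a Radon measure with full support, and let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(X,m)$; see \cite{FOT}. We call $(X,d,m,\E,\F)$ a \emph{MMD space}, and often denote it by $X$. We write $\E(f)=\E(f,f)$, and $\Gamma(f)$ denotes the energy measure of $f\in\F$, of total mass $\E(f)$. The mean of $f$ over a set $G$ is $f_G$.

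Fix a continuous increasing bijection $\Psi$ of $(0,\infty)$ such that
\begin{equation}\label{e:reg}
C^{-1}(R/r)^{\beta_1}\le \Psi(R)/\Psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R,
\end{equation}
for some $C>1$ and $0<\beta_1<\beta_2$. Balls $B(x,r)$ are open, $D=\operatorname{diam}(X,d)$, and
\[
V(x,r)=m(B(x,r)),\qquad \kappa(x,r)=\frac{V(x,r)}{\Psi(r)},\qquad \Ann(x;a,b)=\{y: a<d(x,y)<b\}.
\]
The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the points, radii and functions involved.

\begin{definition}[Connectivity of annuli]
The space $X$ is \emph{annularly linearly connected} \ALC{} if there is $C_0\ge2$ such that, for all $x\in X$ and $r>0$, any two points of $B(x,2r)\setminus B(x,r)$ are joined by a curve in $B(x,C_0r)\setminus B(x,r/C_0)$.
\end{definition}

\begin{definition}[Poincar\'e inequality and capacity estimate]
The condition \PI{} holds if there are $C_P,A\ge1$ such that
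\[
\int_{B(x,r)}|f-f_{B(x,r)}|^2\,dm\le C_P\Psi(r)\,\Gamma(f)(B(x,Ar))
\]
for all $x\in X$, $r>0$ and $f\in\F$. The condition \CAP{} holds if there are $C_1,A_1>1$ such that
\[
\operatorname{Cap}(B(x,r),B(x,A_1r)^c)\le C_1\kappa(x,r)\qquad\text{for all }x\in X,\ 0<r<D/A_1 .
\]
Here $\operatorname{Cap}(G,H)$ is the infimum of $\E(f)$ over those $f\in\F$ that equal $1$ near $\overline G$ and $0$ near $\overline H$. Enlarging $A_1$, we always assume $A_1\ge2$.
\end{definition}

\begin{definition}[Doubling and comparability of volumes]
The \emph{volume doubling property} \VD{} means that $V(x,2r)\lesssim V(x,r)$. The \emph{volume comparability property} \VC{} means that for each $\lambda\ge1$ there is $C_\lambda$ with
\[
V(x,r)\le C_\lambda V(y,r)\qquad\text{whenever } d(x,y)\le\lambda r .
\]
\end{definition}

Conditions of the second type were studied by Aldaz \cite{Ald}. The property \VD{} is equivalent to \VC{} together with the doubling property of the metric. Unlike \VD{}, the property \VC{} holds whenever the volume of a ball depends only on its radius.

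\begin{definition}[Fast and intermittently fast volume growth]
The condition \FVG{} of \cite{JM} holds if there is $C_F>0$ such that $\kappa(x,r)\le C_F\,\kappa(x,R)$ for all $x\in X$ and $0<r\le R<D$.

We say that \IFVG{} holds if there is $C_F>0$, and for each $L>1$ there is $K=K(L)\ge1$, with the following property. For all $x\in X$ and $0<r<D$ there exists \emph{some} $s\in[r/K,r]$ such that
\[
\frac{\Psi(s)}{\Psi(s/L)}\le C_F\,\frac{V(x,s)}{V(x,s/L)},\qquad\text{that is,}\qquad \kappa(x,s/L)\le C_F\,\kappa(x,s).
\]
\end{definition}

Thus \FVG{} is the case $K\equiv1$ of \IFVG{}. The main theorem of Jaschek and Murugan \cite[Theorem 1.6]{JM} says that \VD{}, \PI{}, \CAP{} and \FVG{} imply \ALC{}. Our first result weakens both hypotheses on the volume.

\begin{theorem}\label{t:main}
Let $X$ be a MMD space that satisfies \PI{}, \CAP{} and \IFVG{}. Suppose that $d$ is geodesic or that \VC{} holds. Then $X$ satisfies \ALC{}, and $C_0$ depends only on the constants in the hypotheses.
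\end{theorem}

Our second result is a converse. We say that a MMD space $(Y,d_Y,m_Y,\E_Y,\F_Y)$ \emph{has the volume growth of} $X$ if there is a Lipschitz map $\pi:Y\to X$ such that $m_Y(B_Y(p,r))\asymp V(\pi(p),r)$ for all $p\in Y$ and $r>0$. If $V(x,r)\asymp v(r)$ for a function $v$, this just says that $m_Y(B_Y(p,r))\asymp v(r)$, since $\pi$ may be constant.

\begin{theorem}\label{t:converse}
Let $X$ be a MMD space that satisfies \VC{}, \PI{} and \CAP{}. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ satisfies \IFVG{}.
\item Every MMD space that has the volume growth of $X$ and satisfies \PI{} and \CAP{} also satisfies \ALC{}.
\end{enumerate}
When \textup{(a)} fails, there is a counterexample to \textup{(b)} that satisfies \VD{} if $X$ does, and is geodesic if $X$ is.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The condition \IFVG{} is much weaker than \FVG{}. With $\Psi(r)=r^2$, Theorem \ref{t:main} applies to spaces of Hausdorff dimension arbitrarily close to $1$ (Example \ref{x:thin}), whereas \FVG{} requires at least quadratic growth.
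\item The property \VD{} does not follow from \PI{}, \CAP{} and \FVG{}, even for a geodesic space with \VC{} (Example \ref{x:torus}).
\item Theorem \ref{t:main} is false if we assume neither \VC{} nor that $d$ is geodesic. This is so even when \FVG{} holds and $d$ is bi-Lipschitz equivalent to a Riemannian distance (Example \ref{x:catenoid}).
\item We prove the converse only under \VC{}, which covers all spaces considered in \cite{JM}. We do not know whether it holds for geodesic spaces without \VC{}.
\item It was observed in \cite[Remark 1.7]{JM} that the hypotheses there force conformal dimension greater than one. Theorem \ref{t:dim} raises this to the optimal bound two.
\end{enumerate}
\end{remark}

As in \cite{JM}, we test the Poincar\'e inequality on a function that distinguishes the two sides of a disconnected annulus, and we bound its energy by the series law for capacities. We do this at every intermediate scale, and find that $\kappa(x,\cdot)$ must decay like a power across the whole annulus (Proposition \ref{p:decay}). The argument needs both sides to carry a definite amount of mass. For a geodesic metric we get this without doubling, by applying \CAP{} to a ball that is centered on one side and reaches slightly into the other. For the converse, we glue two copies of $X$ outside a sequence of annuli across which $\kappa$ decays.

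\section{From chains to curves}

We use the following standard facts \cite[Sections 1.4 and 3.2]{FOT}.
\begin{itemize}
\item If $f-g$ is constant on an open set, then $\Gamma(f)=\Gamma(g)$ on that set. Also, $\Gamma(f\vee g)\le\Gamma(f)+\Gamma(g)$.
\item The space $\F\cap L^\infty$ is an algebra. If $Q$ is a compact subset of an open set $U$, then there is $\psi\in\F\cap C_c(U)$ with $0\le \psi\le1$ and $\psi=1$ on $Q$. Here $C_c(U)$ consists of the continuous functions on $X$ with compact support in $U$.
\end{itemize}
Under \CAP{}, each ball $B(x,r)$ with $r<D/A_1$ has a \emph{cutoff function}. By this we mean $\varphi\in\F$ with $0\le\varphi\le1$ that equals $1$ near the closure of $B(x,r)$, vanishes outside a compact subset of $B(x,A_1r)$, and satisfies $\E(\varphi)\le2C_1\kappa(x,r)$. Under \PI{}, Jensen's inequality gives
\begin{equation}\label{e:means}
m(G)\,|f_G-f_{B(x,r)}|^2\le C_P\Psi(r)\,\Gamma(f)(B(x,Ar))
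\end{equation}
for every Borel set $G\subset B(x,r)$ of positive measure.

The first step of the next proof is \cite[Proposition 2.3]{JM}. The second is a variant of \cite[Corollary 3.4]{JM} that needs neither \VD{} nor \CAP{}.

\begin{lemma}\label{l:curve}
Under \PI{}, any two points $y,z\in B(x,r)$ are joined by a curve in $B(x,2Ar)$. In particular, $X$ is connected, and the components of open sets are open and path connected.
\end{lemma}

\begin{proof}
An $\epsilon$-chain is a finite sequence whose consecutive points are at distance at most $\epsilon$. Let $U$ be the set of points reached from $x$ by $\epsilon$-chains in $B(x,Ar)$, and let $W=B(x,Ar)\setminus U$. These sets are open and $\dist(U,W)\ge\epsilon$. So some $f\in\F\cap C_c(X)$ equals $1$ on $U$ and $0$ on $W$, and $\Gamma(f)(B(x,Ar))=0$. By \PI{}, $f$ is constant on $B(x,r)$. Hence $B(x,r)\subset U$, for every $x$, $r$ and $\epsilon$.

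Put $\epsilon_k=2^{-k}r/8$. We construct right-continuous step functions $\gamma_k:[0,1]\to X$ with $\gamma_k(0)=y$, $\gamma_k(1)=z$ and jumps of size at most $\epsilon_k$. Let $\gamma_0$ run through an $\epsilon_0$-chain in $B(x,Ar)$. Suppose that $\gamma_k=p$ on one of its steps $[t,t')$, and that $\gamma_k(t')=q$. Choose an $\epsilon_{k+1}$-chain $p=p_0,\dots,p_N=q$ in $B(p,2A\epsilon_k)$, and let $\gamma_{k+1}$ take the values $p_0,\dots,p_{N-1}$ on $N$ consecutive subintervals of $[t,t')$.

Then $\gamma_k$ converges uniformly to a map $\gamma$ with $\sup_t d(\gamma(t),\gamma_k(t))\le4A\epsilon_k$. The oscillation of $\gamma$ at any point is at most $(8A+1)\epsilon_k$ for every $k$, so $\gamma$ is continuous. It joins $y$ to $z$, and $d(x,\gamma(t))<Ar+4A\epsilon_0<2Ar$.
\end{proof}

\section{From disconnected annuli to slow volume growth}

We say that the \emph{reverse volume doubling property} \RVD{} holds if there is $\alpha>0$ such that $V(x,r)\lesssim(r/R)^\alpha V(x,R)$ for all $x\in X$ and $0<r\le R<D$.

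\begin{lemma}\label{l:rvd}
The condition \IFVG{} implies \RVD{}.
\end{lemma}

\begin{proof}
By \eqref{e:reg}, there is $L>1$ with $\Psi(s)/\Psi(s/L)\ge2C_F$ for all $s$. Given $x$ and $r<D$, take $s\in[r/K,r]$ as in \IFVG{}. Then
\[
V(x,r/(KL))\le V(x,s/L)\le \tfrac12V(x,s)\le \tfrac12V(x,r).
\]
Now iterate.
\end{proof}

\begin{lemma}\label{l:hardy}
Assume \PI{} and \RVD{}. There is $M_0\ge1$, and for each $\eta>0$ there is $\delta\in(0,1)$, such that
\[
\int_{B(x,\delta R)}f^2\,dm\le\eta\,\Psi(R)\,\E(f)
\]
whenever $R<D/M_0$ and $f\in\F$ vanishes outside $B(x,R)$.
\end{lemma}

\begin{proof}
Choose $M_0$ so that $V(x,R)\le V(x,M_0R)/2$ whenever $M_0R<D$. Let
\[
B_j=B(x,2^{-j}M_0R),\qquad e_j^2=C_P\Psi(2^{-j}M_0R)\,\E(f)\lesssim2^{-j\beta_1}\Psi(R)\,\E(f).
\]
By \eqref{e:means} with $G=B_0\setminus B(x,R)$, and with $G=B_{j+1}$,
\[
|f_{B_0}|\le\sqrt2\,e_0\,m(B_0)^{-1/2},\qquad |f_{B_{j+1}}-f_{B_j}|\le e_j\,m(B_{j+1})^{-1/2}.
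\]
Put $\gamma=\min\{\alpha,\beta_1\}$. By \PI{} and \RVD{},
\begin{align*}
\|f\|_{L^2(B_n)}\le e_n+m(B_n)^{1/2}|f_{B_n}|&\lesssim\sum_{j=0}^n2^{-(n-j)\alpha/2}e_j\\
&\lesssim(n+1)2^{-n\gamma/2}\bigl(\Psi(R)\E(f)\bigr)^{1/2}.
\end{align*}
It remains to take $\delta=2^{-n}$ with $n$ large.
\end{proof}

\begin{definition}[Bottleneck]
Let $0<a<b$. The triple $(x,a,b)$ is a \emph{bottleneck} if $\Ann(x;a,b)$ is the union of two disjoint open sets $U_1,U_2$, each of which contains a point at distance $t$ from $x$ for every $t\in(a,b)$.
\end{definition}

For a bottleneck we have $b\le D$, and every curve in $\Ann(x;a,b)$ stays in one of the sides $U_1,U_2$. The next lemma is the only place in this section where \VC{} or the geodesic property is used.

\begin{lemma}\label{l:heavy}
Assume \PI{} and \CAP{}. Suppose that \VC{} holds, or that $d$ is geodesic and \RVD{} holds. Then there are $M>A_1$ and $c>0$ such that
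\[
m\bigl(U_i\cap B(x,Mt)\setminus B(x,A_1t)\bigr)\ge c\,V(x,t),\qquad i=1,2,
\]
for every bottleneck $(x,a,b)$ and all $t$ with $2a\le t\le b/M$.
\end{lemma}

\begin{proof}
Suppose first that \VC{} holds. Let $M=A_1+4A$, and pick $y\in U_i$ with $d(x,y)=(A_1+2A)t$. Then $B(y,2At)\subset\Ann(x;A_1t,Mt)\subset\Ann(x;a,b)$, so $B(y,t)\subset U_i$ by Lemma \ref{l:curve}. By \VC{}, $V(y,t)\gtrsim V(x,t)$.

Now let $d$ be geodesic. By \eqref{e:reg}, there is $\eta>0$ such that $2C_1\eta\Psi(3A_1\rho)\le\Psi(\rho)/2$ for all $\rho>0$. Take $M_0$ and $\delta$ from Lemma \ref{l:hardy}, and put
\[
M=4A_1M_0/\delta,\qquad \rho=t/\delta,\qquad R=3A_1\rho .
\]
Then $t<\rho$ and $M_0R<Mt\le b\le D$. Pick $y\in U_i$ with $d(x,y)=\rho$, and let
\[
B=B(y,\rho+t),\qquad G=B\cap B(x,A_1t).
\]
We have $B(x,t)\subset G\subset B(x,\delta R)$ and $B\subset B(x,3\rho)$. A cutoff function $\varphi$ for $B$ vanishes outside $B(x,R)$. So Lemma \ref{l:hardy} gives
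\[
m(G)\le\int_{B(x,\delta R)}\varphi^2\,dm\le\eta\Psi(R)\,\frac{2C_1m(B)}{\Psi(\rho)}\le\frac{m(B)}2 .
\]
Therefore $m(B\setminus G)\ge m(G)\ge V(x,t)$.

It remains to check that $B\setminus G\subset U_i$. Let $w\in B\setminus G$, so that $d(x,w)\ge2t$. A geodesic from $y$ to $w$ lies in $B\subset B(x,b)$. If it contained a point at distance at most $a$ from $x$, then
\[
d(y,w)\ge(\rho-a)+(2t-a)\ge\rho+t,
\]
which contradicts $w\in B$. So the geodesic lies in $\Ann(x;a,b)$, and $w\in U_i$.
\end{proof}

\begin{proposition}\label{p:decay}
Under the assumptions of Lemma \ref{l:heavy}, there are $C_2,M_1>1$ such that
\[
\kappa(x,A_1^ns)\le C_2\,(1-C_2^{-1})^n\,\kappa(x,s)
\]
for every bottleneck $(x,a,b)$, every $s\ge2a$ and every integer $n\ge0$ with $A_1^ns\le b/M_1$.
\end{proposition}

\begin{proof}
Let $M_1=2AM$. For $0\le j\le n$, put $s_j=A_1^js$ and $\lambda_j=1/\kappa(x,s_j)$, and let $S_j=\lambda_0+\dots+\lambda_j$. Let $\varphi_j$ be a cutoff function for $B(x,s_j)$, and set
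\[
h=\frac1{S_n}\sum_{j=0}^n\lambda_j\varphi_j .
\]
If $i<j$, then $\varphi_j=1$ near the support of $\varphi_i$, so $\E(\varphi_i,\varphi_j)=0$. Hence $\E(h)\le2C_1/S_n$. Moreover $h=1$ on $B(x,2a)$ and $h=0$ outside $B(x,A_1s_n)$.

The set $\{p\in U_1: 3a/2\le d(x,p)\le b/2\}$ is compact. Choose $\psi\in\F\cap C_c(U_1)$ equal to $1$ on it, and let $g=\psi-\psi h\in\F$. Then
\[
g=0\ \text{ on } B(x,2a)\cup U_2,\qquad g=1-h\ \text{ on } U_1\cap\Ann(x;3a/2,b/2).
\]
These two open sets cover $B(x,b/2)$. Since $AMs_n\le b/2$, we get
\[
\Gamma(g)(B(x,AMs_n))\le\E(h)\le2C_1/S_n .
\]
By Lemma \ref{l:heavy} with $t=s_n$, the function $g$ takes each of the values $0$ and $1$ on a subset of $B(x,Ms_n)$ of measure at least $cV(x,s_n)$. One of these values differs from the mean of $g$ over this ball by at least $1/2$. So \PI{} yields
\[
\tfrac14\,c\,V(x,s_n)\le 2C_1C_P\,\Psi(Ms_n)/S_n .
\]
By \eqref{e:reg}, this means that $S_n\le C_2\lambda_n$ for a constant $C_2>1$.

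The same argument applies with any $j\le n$ in place of $n$. Thus $S_{j-1}=S_j-\lambda_j\le(1-C_2^{-1})S_j$ for $1\le j\le n$, and
\[
\lambda_0=S_0\le(1-C_2^{-1})^nS_n\le C_2(1-C_2^{-1})^n\lambda_n. \qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:main}.}
By Lemma \ref{l:rvd}, Proposition \ref{p:decay} applies. Choose $n\ge1$ with $C_2(1-C_2^{-1})^n<1/C_F$. Let $L=A_1^n$, let $K=K(L)$ be as in \IFVG{}, and put
\[
C_0=\max\{4A,\,2KLM_1\}.
\]
Suppose that $y,z\in B(x,2r)\setminus B(x,r)$ are not joined by a curve in $B(x,C_0r)\setminus B(x,a)$, where $a=r/C_0$. Then $y$ and $z$ lie in different components of $\Ann(x;a,4Ar)$. Let $W$ be the component of $y$.

By Lemma \ref{l:curve}, there is a curve from $y$ to $x$ in $B(x,4Ar)$. It stays in $W$ until its distance from $x$ first equals $a$. So $W$ contains a point at every distance $t\in(a,r)$ from $x$, and the same is true of the component of $z$. Hence $(x,a,r)$ is a bottleneck, with $U_1=W\cap B(x,r)$ and $U_2=\Ann(x;a,r)\setminus W$.

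Since $r/M_1<D$, the condition \IFVG{} gives $s\in[r/(KM_1),r/M_1]$ with $\kappa(x,s/L)\le C_F\kappa(x,s)$. On the other hand $s/L\ge2a$, so Proposition \ref{p:decay} gives $\kappa(x,s)<\kappa(x,s/L)/C_F$. This is a contradiction.
\qed

\section{From slow volume growth to disconnected annuli}

Until the end of Proposition \ref{p:double}, we assume that $X$ satisfies \VC{}, \PI{} and \CAP{}, but not \IFVG{}.

\begin{lemma}\label{l:select}
There are $\epsilon>0$, points $x_k\in X$ and radii $0<100a_k\le b_k<D$ such that $b_k/a_k\to\infty$, the annuli $\Ann_k=\Ann(x_k;a_k,b_k)$ are pairwise disjoint, and
\begin{equation}\label{e:slow}
\kappa(x_k,t)\lesssim(s/t)^\epsilon\,\kappa(x_k,s)\qquad\text{for all $k$ and }a_k\le s\le t\le b_k .
\end{equation}
\end{lemma}

\begin{proof}
The condition \IFVG{} fails with $C_F=2$. So there are $L>1$, $x_k\in X$ and $b_k<D$ such that $\kappa(x_k,t/L)>2\kappa(x_k,t)$ for all $t\in[a_k,b_k]$, where $a_k=b_k/k$. Given $a_k\le s\le t\le b_k$, let $n\ge0$ be minimal with $t/L^n\le s$. Then
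\[
\kappa(x_k,t)\le2^{-n}\kappa(x_k,t/L^n)\le2^{-n}V(x_k,s)/\Psi(s/L).
\]
This gives \eqref{e:slow} with $\epsilon=\log2/\log L$.

To make the annuli disjoint, we shrink the intervals $[a_k,b_k]$ and pass to subsequences; both operations preserve \eqref{e:slow}. Since closed balls are compact, we may assume that $d_k=d(o,x_k)$ tends to $0$ or to $\infty$ for some $o\in X$. The set $[a_k,b_k]\setminus(d_k/2,2d_k)$ contains an interval whose endpoints have ratio at least $\frac12(b_k/a_k)^{1/2}$. So we may also assume that $b_k\le d_k/2$ for all $k$, or that $a_k\ge2d_k$ for all $k$.

In the first case, $d(o,\cdot)\in[d_k/2,2d_k]$ on $\Ann_k$. In the second case, we replace $[\log a_k,\log b_k]$ by whichever of its two outer thirds is farther from $0$, and note that $d(o,\cdot)\in[a_k/2,2b_k]$ on $\Ann_k$. In both cases, $\log d(o,\cdot)$ maps $\Ann_k$ into a compact interval whose distance from $0$ tends to infinity. A subsequence of these intervals is pairwise disjoint, and we discard the terms with $b_k<100a_k$.
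\end{proof}

Balls and their complements may be very thin near their boundaries, so we thicken them in a standard way. For $S\subset X$ and $\ell>0$, put $S_0=S$ and $S_{n+1}=\{y:\dist(y,S_n)<2^{-n-1}\ell\}$. Let $S^{(\ell)}$ be the closure of $\bigcup_nS_n$. It contains $S$ and lies within distance $\ell$ of $S$. Moreover,
\begin{equation}\label{e:cork}
S^{(\ell)}\cap B(z,8\rho)\text{ contains a ball of radius $\rho$, if $z\in S^{(\ell)}$ and $0<8\rho\le\ell$.}
\end{equation}
Indeed, choose $n$ with $2\rho<2^{-n}\ell\le4\rho$. Since $\dist(z,S_n)\le2^{-n}\ell$, there is $p\in S_n$ with $d(z,p)<5\rho$, and $B(p,\rho)\subset S_{n+1}$.

We now define
\[
I_k=B(x_k,4a_k)^{(a_k)},\qquad O_k=\bigl(X\setminus B(x_k,b_k/4)\bigr)^{(b_k/8)},\qquad \Omega_k=X\setminus(I_k\cup O_k).
\]
Let $\Omega=\bigcup_k\Omega_k$ and $Z=X\setminus\Omega$. The set $Z$ is closed, and
\begin{equation}\label{e:omega}
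\Ann(x_k;5a_k,b_k/8)\subset\Omega_k\subset B(x_k,b_k/4)\setminus B(x_k,4a_k),\qquad \Ann_k\setminus\Omega_k\subset Z .
\end{equation}
The last inclusion uses the disjointness of the annuli. Since $X$ is connected and $b_k<D$, there are points $p_k$ and $q_k$ at distances $2a_k$ and $b_k/2$ from $x_k$. By \eqref{e:omega},
\begin{equation}\label{e:collar}
B(p_k,a_k)\cup B(q_k,b_k/4)\subset Z\cap\Ann_k .
\end{equation}

\begin{lemma}\label{l:fat}
If $g\in\F$ vanishes almost everywhere on $Z$, then
\[
\int_{B(z,\rho)}g^2\,dm\lesssim\Psi(\rho)\,\Gamma(g)(B(z,100A\rho))\qquad\text{for all }z\in Z,\ \rho>0 .
\]
\end{lemma}

\begin{proof}
Let $B=B(z,65\rho)$. If
\begin{equation}\label{e:dense}
m(Z\cap B)\gtrsim V(z,\rho),
\end{equation}
then \eqref{e:means} with $G=Z\cap B$ gives $V(z,\rho)\,g_B^2\lesssim\Psi(\rho)\Gamma(g)(B(z,65A\rho))$, and the claim follows from \PI{} on $B$. We distinguish three cases.

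\emph{Case 1: $b_k\le64\rho$ for every $k$ such that $\Omega_k$ meets $B(z,\rho)$.}
For each such $k$, the ball $B(q_k,b_k/4)$ lies in $Z\cap B$, and these balls are disjoint by \eqref{e:collar}. By \VC{}, $m(\Omega_k)\le V(x_k,b_k/4)\lesssim V(q_k,b_k/4)$. Summing over $k$, we get $m(\Omega\cap B(z,\rho))\lesssim m(Z\cap B)$, which implies \eqref{e:dense}.

In the remaining cases, fix $k$ such that $\Omega_k$ meets $B(z,\rho)$ and $b_k>64\rho$. Then $z\in I_k\cup O_k$ and $4a_k-\rho<d(x_k,z)<b_k/4+\rho$.

\emph{Case 2: $z\in O_k$, or $z\in I_k$ and $8\rho\le a_k$.}
The set $O_k\cap B(z,8\rho)$, respectively $I_k\cap B(z,8\rho)$, lies in $\Ann_k\setminus\Omega_k\subset Z$. By \eqref{e:cork} it contains a ball of radius $\rho$. So \eqref{e:dense} follows from \VC{}.

\emph{Case 3: $z\in I_k$ and $a_k/8<\rho<b_k/64$.}
Put $t_j=2^{-j}\cdot48\rho$ and $B_j=B(x_k,t_j)$, and choose $n$ with $3a_k\le t_n<6a_k$. Then $t_0,\dots,t_n\in[a_k,b_k]$. Since $d(x_k,z)\le5a_k<40\rho$, we have $B(z,\rho)\subset B_0$ and $B(x_k,At_0)\subset B(z,100A\rho)$.

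Let $\Theta=\Gamma(g)(B(z,100A\rho))$. Apply \eqref{e:means} with $G=B(p_k,a_k)\subset B_n$ and with $G=B_{j+1}\subset B_j$. By \VC{} and \eqref{e:slow}, for $0\le j<n$,
\[
g_{B_n}^2\lesssim\frac{\Theta}{\kappa(x_k,a_k)}\lesssim\frac{\Theta}{\kappa(x_k,t_0)},\qquad
|g_{B_{j+1}}-g_{B_j}|^2\lesssim\frac{\Theta}{\kappa(x_k,t_{j+1})}\lesssim\frac{2^{-j\epsilon}\,\Theta}{\kappa(x_k,t_0)}.
\]
Summing the square roots gives $m(B_0)\,g_{B_0}^2\lesssim\Psi(\rho)\Theta$. The claim follows from \PI{} on $B_0$.
\end{proof}

Let $Y$ be obtained from $X\times\{+,-\}$ by identifying $(z,+)$ with $(z,-)$ for all $z\in Z$, and let $\pi:Y\to X$ be the projection. The metric $d_Y$ agrees with $d$ on each of the two sheets, and
\[
d_Y((x,+),(y,-))=\min_{z\in Z}\,\bigl(d(x,z)+d(z,y)\bigr).
\]
Closed balls in $Y$ are compact, $\operatorname{diam}Y\le2D$, and $Y$ is geodesic if $X$ is. For $p,q\in Y$,
\begin{equation}\label{e:dY}
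d(\pi(p),\pi(q))\le d_Y(p,q)\le d(\pi(p),\pi(q))+2\dist(\pi(p),Z).
\end{equation}
Let $m_Y$ be the sum of the copies of $m$ on the two sheets. For a function $f$ on $Y$, let $f_\pm$ be its restrictions to the sheets, viewed as functions on $X$.

Let $\F_\Omega$ be the closure of $\F\cap C_c(\Omega)$ in $\F$. By \cite[Theorem 4.4.3]{FOT}, it consists of the functions in $\F$ whose quasi-continuous version vanishes quasi-everywhere on $Z$. Define
\[
\F_Y=\{f\in L^2(Y,m_Y): f_\pm\in\F,\ f_+-f_-\in\F_\Omega\},\qquad \E_Y(f)=\E(f_+)+\E(f_-).
\]

\begin{proposition}\label{p:double}
The space $(Y,d_Y,m_Y,\E_Y,\F_Y)$ is a MMD space that satisfies \PI{}, \CAP{} and
\begin{equation}\label{e:volY}
V(\pi(p),r)\le m_Y(B_Y(p,r))\le2V(\pi(p),r),\qquad p\in Y,\ r>0,
\end{equation}
but does not satisfy \ALC{}.
\end{proposition}

\begin{proof}
The form is closed, and it is Markovian by the above description of $\F_\Omega$. The functions with $f_\pm=u\pm v$, where $u\in\F\cap C_c(X)$ and $v\in\F\cap C_c(\Omega)$, are dense in $\F_Y$ and uniformly dense in $C_c(Y)$. So the form is regular. Strong locality is inherited from the sheets, and the energy measure $\Gamma_Y(f)$ is the sum of the copies of $\Gamma(f_+)$ and $\Gamma(f_-)$.

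Fix $p\in Y$ and $r>0$, and let $x=\pi(p)$. The ball $B_Y(p,r)$ lies in $\pi^{-1}B(x,r)$ and contains the copy of $B(x,r)$ in a sheet through $p$. This proves \eqref{e:volY}. The ball is equal to that copy if $\dist(x,Z)\ge r$.

\emph{The Poincar\'e inequality.} If $\dist(x,Z)\ge r$, it follows from \PI{} on $X$. Otherwise pick $z\in Z$ with $d(x,z)<r$, and let $c$ be the mean of $f_+$ over $B(z,2r)$. By \PI{} and Lemma \ref{l:fat},
\begin{align*}
\int_{B_Y(p,r)}|f-c|^2\,dm_Y&\le3\int_{B(z,2r)}|f_+-c|^2\,dm+2\int_{B(z,2r)}|f_+-f_-|^2\,dm\\
&\lesssim\Psi(r)\bigl(\Gamma(f_+)+\Gamma(f_-)\bigr)(B(z,200Ar))\\
&\le\Psi(r)\,\Gamma_Y(f)(B_Y(p,201Ar)).
\end{align*}
Replacing $c$ by the mean of $f$ over $B_Y(p,r)$ can only decrease the left side.

\emph{The capacity estimate.} Let $r<\operatorname{diam}Y/(3A_1)$, and let $\varphi$ be a cutoff function for $B(x,r)$. If $\dist(x,Z)\ge A_1r$, then $\varphi\in\F_\Omega$, and we let $f$ equal $\varphi$ on the sheet of $p$ and $0$ on the other sheet. Otherwise we let $f=\varphi\circ\pi$. In both cases $f\in\F_Y$ equals $1$ near the closure of $B_Y(p,r)$, and has compact support in $B_Y(p,3A_1r)$ by \eqref{e:dY}. Finally, $\E_Y(f)\le4C_1\kappa(x,r)$.

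\emph{Failure of \ALC{}.} Fix $C_0\ge2$. Let $p=(x_k,+)$ and $t=(a_kb_k)^{1/2}\ge10a_k$, and pick $y\in X$ with $d(x_k,y)=t$. By \eqref{e:collar}, $\dist(x_k,Z)\le2a_k$. So \eqref{e:dY} shows that both points $(y,\pm)$ lie in $B_Y(p,2t)\setminus B_Y(p,t)$. It also shows that, for large $k$,
\[
\pi\bigl(B_Y(p,C_0t)\setminus B_Y(p,t/C_0)\bigr)\subset\Ann(x_k;5a_k,b_k/8)\subset\Omega .
\]
But every curve from $(y,+)$ to $(y,-)$ meets $\pi^{-1}(Z)$, because the two sheets are closed and this is their intersection.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:converse}.}
Assume (a), and let $Y$ be any space as in (b). It inherits \VC{} because $\pi$ is Lipschitz. If $X$ is bounded, then $Y$ has finite measure and its unit balls have measure bounded below, so $Y$ is bounded. Thus in all cases $\operatorname{diam}Y\le CD$ for some $C$, and $Y$ inherits \IFVG{}. By Theorem \ref{t:main}, $Y$ satisfies \ALC{}.

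If (a) fails, then Proposition \ref{p:double} gives a counterexample to (b). It is geodesic if $X$ is, and by \eqref{e:volY} it satisfies \VD{} if $X$ does.
\qed

\section{Examples}

We use the following theorem of Murugan \cite{Mur}. Let $v$ be a doubling homeomorphism of $[0,\infty)$ with $v(R)/v(r)\gtrsim R/r$ for $0<r\le R$. Then there is an unbounded MMD space with $V(x,r)\asymp v(r)$ that satisfies Gaussian heat kernel estimates. Such a space satisfies \PI{} and \CAP{} with $\Psi(r)=r^2$ by \cite[Theorem 1.2]{GHL}.

\begin{example}[Nearly linear growth]\label{x:thin}
Let $\Psi(r)=r^2$ and $\delta\in(0,1)$. Choose an integer $N\ge2$ with $4\sum_{k\ge1}kN^{-k}\le\delta$, and let
\[
J=\{(2l+1)N^k+i:\ k\ge1,\ l\in\mathbb Z,\ 0\le i<k\}.
\]
Let $v$ be the continuous function with $v(1)=1$ that is proportional on $[2^j,2^{j+1}]$ to $r^2$ if $j\in J$, and to $r$ if $j\notin J$. If $L\le2^k$, then $v(s)/v(s/L)=L^2$ at each of the radii $s=2^{(2l+1)N^k+k}$. So the space given by Murugan's theorem satisfies \IFVG{} with $K=2^{2N^k}$. By Theorem \ref{t:main}, it satisfies \ALC{}, as does every space with \PI{}, \CAP{} and $V(x,r)\asymp v(r)$.

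The block of $J$ starting at $(2l+1)N^k$ meets $[-n,n]$ only if $|2l+1|N^k\le2n$, because $k\le N^k/2$. Hence $J\cap[-n,n]$ has at most $\delta n$ elements. It follows that $v(r)\lesssim r^{1+\delta}$ for $r\ge1$ and $v(r)\gtrsim r^{1+\delta}$ for $r\le1$. Thus \FVG{} fails, and these spaces have Hausdorff dimension at most $1+\delta$.
\end{example}

\begin{example}[A space without doubling]\label{x:torus}
Let $a_i=2^{-i}$, and let $X=\prod_{i\ge1}\mathbb R/2a_i\mathbb Z$ carry the Haar probability measure $m$. Let $d(x,y)=\max_i|x_i-y_i|$, where $|\cdot|$ is the distance to $0$ in the circle. This is a compact geodesic space of diameter $1/2$. Let $(\E,\F)$ be the closure of
\[
\E(f)=\sum_{i\ge1}4^i\int_X(\partial_if)^2\,dm
\]
on the smooth functions of finitely many coordinates. This is a strongly local regular Dirichlet form; see \cite{BS}. Put $\Psi(r)=r^4$. Since $V(x,r)=\prod_i\min\{1,r/a_i\}$, the conditions \VC{} and \FVG{} hold, while \VD{} fails. We check \PI{} and \CAP{} for balls centered at $0$.

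Let $B=B(0,r)$, $B'=B(0,8r)$ and $\Theta=\Gamma(f)(B')$, where $f$ is smooth and depends on finitely many coordinates. Both balls are products of arcs or circles of length at most $16r$. Let $n$ be the number of indices with $a_i\ge8r$, so that $2^{-n}<16r$. Let $f_k$ be the average of $f$ in $B'$ over the coordinates $i>k$; in particular, $f_0$ is constant. The one-dimensional Poincar\'e inequality and its tensorization give
\[
\int_{B'}|f-f_n|^2\,dm\lesssim r^24^{-n}\Theta,\qquad \int_{B'}|f_k-f_{k-1}|^2\,dm\lesssim r^24^{-k}\Theta\quad(1\le k\le n).
\]
The function $f_k-f_{k-1}$ does not depend on the coordinates $k+1,\dots,n$, in each of which $B$ is $8$ times shorter than $B'$. Hence
\[
\int_B|f_k-f_{k-1}|^2\,dm\lesssim8^{k-n}r^24^{-k}\Theta=2^{k-n}r^24^{-n}\Theta .
\]
Summing the square roots, we get $\int_B|f-f_0|^2\,dm\lesssim r^4\Theta$. By density, \PI{} holds.

Next let $r<1/8$, and let $n$ now be the number of indices with $a_i\ge2r$. For $i\le n$ put $\epsilon_i=2^{i-n-2}$. Let $\varphi_i(x_i)$ equal $1$ for $|x_i|\le(1+\epsilon_i)r$, equal $0$ for $|x_i|\ge(1+2\epsilon_i)r$, and be affine in between. Then $\varphi=\prod_{i\le n}\varphi_i$ equals $1$ near the closure of $B(0,r)$, and is supported in $B(0,2r)$. Since $\sum_i2\epsilon_i\le1$ and $\prod_{i\le n}(r/a_i)\le2V(0,r)$,
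\[
\E(\varphi)\le\sum_{i\le n}\frac{4^i}{\epsilon_ir^2}\ \prod_{j\le n}(1+2\epsilon_j)\frac r{a_j}\lesssim\frac{4^n}{r^2}\,V(0,r)\lesssim\frac{V(0,r)}{r^4}.
\]
This proves \CAP{} with $A_1=4$.
\end{example}

The last example uses the phenomenon, studied in \cite{GIS}, that a manifold with two ends can satisfy the Poincar\'e inequality when one of the ends is light.

\begin{example}[A counterexample with a non-geodesic metric]\label{x:catenoid}
Let $X=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ be the catenoid, with Riemannian metric $ds^2+h^2d\vartheta^2$, where $h=(1+s^2)^{1/2}$. Let $d_0$ be the Riemannian distance and $B_0(p,r)$ its balls. Put $w=1$ for $s\ge0$ and $w=1/h$ for $s<0$. Let $dm=wh\,ds\,d\vartheta$, $\E(f)=\int|\nabla f|^2\,dm$ and $\Psi(r)=r^2$. Define
\[
d(p,q)=\min\bigl\{4d_0(p,q),\ \max\{h(p),h(q)\}\bigr\}.
\]
This is a metric because $h$ is $1$-Lipschitz for $d_0$. Since $d_0(p,q)\le h(p)+h(q)+\pi$, we have $d_0/6\le d\le4d_0$. The balls of $d$ are
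\[
B(p,r)=\begin{cases}B_0(p,r/4)&\text{if } r\le h(p),\\ B_0(p,r/4)\cup\{h<r\}&\text{if } r>h(p).\end{cases}
\]

Let $r\le h(p)$. On $B_0(p,h(p)/2)$ we have $h\asymp h(p)$ and $w\asymp w(p)$. Hence $V(p,r)\asymp w(p)r^2$, and a Lipschitz function of $d_0(p,\cdot)$ gives the capacity estimate. The rectangle
\[
P=\{|s-s(p)|<r/4,\ |\vartheta-\vartheta(p)|<r/(2h(p))\}
\]
satisfies $B(p,r)\subset P\subset B(p,4r)$. So the Poincar\'e inequality for $B(p,r)$ follows from the Euclidean one on $P$.

Let $r>h(p)$, so that $r>1$. Then $\{h<r\}\subset B(p,r)\subset\{h<2r\}$ and $V(p,r)\asymp r^2$. A Lipschitz function of $h$ that equals $1$ on $\{h\le3r\}$ and $0$ on $\{h\ge4r\}$ gives the capacity estimate. For the Poincar\'e inequality, let $T=\{|s|<2r\}$, so that $B(p,r)\subset T\subset B(p,3r)$. Let $u(s)$ be the mean of a smooth function $f$ over $\vartheta$. Wirtinger's inequality gives $\int_T|f-u|^2\,dm\lesssim r^2\Gamma(f)(T)$. The density $\nu=wh$ is a non-decreasing function of $s$, and therefore
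\begin{align*}
\int_{-2r}^{2r}|u(s)-u(2r)|^2\nu(s)\,ds&\le4r\int_{-2r}^{2r}\int_s^{2r}u'(t)^2\nu(t)\,dt\,ds\\
&\lesssim r^2\,\Gamma(f)(T).
\end{align*}

Thus \PI{} and \CAP{} hold. So does \FVG{}, because $\kappa(p,r)\asymp w(p)\le1$ for $r\le h(p)$ and $\kappa(p,r)\asymp1$ for $r>h(p)$. However, if $s(p)=0$ and $r\ge2$, then $B(p,r)=\{h<r\}$. The annulus $B(p,2r)\setminus B(p,r)$ meets both $\{s>0\}$ and $\{s<0\}$, and every curve between these sets passes through $B(p,2)$. So \ALC{} fails.
\end{example}

\section{Applications}

A metric $\theta$ on $X$ is \emph{quasisymmetric} to $d$ if there is a homeomorphism $\omega$ of $[0,\infty)$ such that $\theta(x,y)\le\omega(t)\theta(x,z)$ whenever $d(x,y)\le t\,d(x,z)$. Such a metric induces the same topology as $d$. The \emph{conformal dimension} of $X$ is the infimum of the Hausdorff dimensions of $(X,\theta)$ over all such $\theta$.

Mackay \cite[Theorem 1.1]{Mac} proved that a complete, connected, doubling metric space with \ALC{} has conformal dimension greater than one. By Theorem \ref{t:main}, this applies under \VD{}, \PI{}, \CAP{} and \IFVG{}. Example \ref{x:thin} shows that no larger constant works under these hypotheses. Under \FVG{} one can say much more.

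\begin{theorem}\label{t:dim}
Let $X$ be a MMD space that satisfies \PI{}, \CAP{} and $\operatorname{FVG}(\Psi^{q/2})$ for some $q\ge2$. If $q>2$, assume also \VD{}. Then every ball has positive $q$-dimensional Hausdorff measure for every metric $\theta$ quasisymmetric to $d$. In particular, the conformal dimension of $X$ is at least $q$.
\end{theorem}

So \PI{}, \CAP{} and \FVG{} alone force conformal dimension at least $2$. If $\Psi(r)=r^\beta$ and $V(x,r)\asymp r^{d_f}$ with $d_f\ge\beta$, the lower bound is the spectral dimension $2d_f/\beta$. The bound is attained for every $q\ge2$, by the spaces of Murugan's theorem with $v(r)=r^q$.

The covers in the definition of Hausdorff measure need not have bounded overlap. We therefore combine cutoff functions by taking a maximum instead of a sum.

\begin{lemma}\label{l:max}
Assume \CAP{}. Let a compact set $Q$ be covered by finitely many balls $B_i$ with cutoff functions $\varphi_i$. Let $B_i^*$ be the concentric ball with $A_1$ times the radius. If a function $F$ has oscillation at most $\rho_i$ on $B_i^*$ for each $i$, then there is $u\in\F$ with
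\[
|u-F|\le\max_i\rho_i\ \text{ on }Q,\qquad \Gamma(u)(Q)\le\sum_i\rho_i^2\,\E(\varphi_i).
\]
\end{lemma}

\begin{proof}
Let $c_i=\inf_{B_i^*}F$, and for $y\in\bigcup_iB_i$ put
\[
u_0(y)=\max\{c_i+\rho_i\varphi_i(y):\ y\in B_i^*\}.
\]
Each term is at most $F(y)+\rho_i$. If $y\in B_j$, then the $j$-th term equals $c_j+\rho_j\ge F(y)$. Hence $0\le u_0-F\le\max_i\rho_i$.

Fix $y\in B_j$, and let $I=\{i: y\in B_i^*\}$. Choose an open neighborhood $N\subset B_j\cap\bigcap_{i\in I}B_i^*$ of $y$ on which $\varphi_i=0$ for all $i\notin I$. If $y'\in N\cap B_i^*$ and $i\notin I$, then the $i$-th term at $y'$ is $c_i\le F(y')\le c_j+\rho_j$, so it can be omitted. Therefore
\[
u_0=\max_{i\in I}\,(c_i+\rho_i\varphi_i)\qquad\text{on }N .
\]
So $u_0$ agrees on $N$ with a bounded function in $\F$ whose energy measure on $N$ is at most $\sum_i\rho_i^2\Gamma(\varphi_i)$. A finite partition of unity in $\F\cap C_c(X)$ now gives $u\in\F$ with $u=u_0$ near $Q$. The energy bound follows from locality.
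\end{proof}

\noindent\emph{Proof of Theorem \ref{t:dim}.}
Fix $x\in X$ and $0<R<D$, and let $Q=\{y: d(x,y)\le AR\}$. Every ball contains a set of this form. Suppose that $Q$ has zero $q$-dimensional Hausdorff measure for $\theta$. In this proof, implicit constants may depend on $x$, $R$ and $\theta$.

Given $\eta>0$, cover $Q$ by finitely many open $\theta$-balls $W_i$, with centers $x_i\in Q$ and radii $\tau_i$, such that $\sum_i\tau_i^q<\eta$. Let $r_i=2\sup_{y\in W_i}d(x_i,y)$, which is positive since $X$ is connected. Then $W_i\subset B(x_i,r_i)$. Since $Q$ is compact, $\max_ir_i\to0$ as $\eta\to0$, so we may assume that $3A_1r_i<R$.

Some $y\in W_i$ satisfies $d(x_i,y)\ge r_i/3$. By quasisymmetry, $B(x_i,3A_1r_i)$ therefore has $\theta$-diameter at most $\rho_i=2\omega(9A_1)\tau_i$. By Vitali's covering lemma, we may discard some indices so that the balls $B(x_i,r_i)$ are disjoint while the balls $B_i=B(x_i,3r_i)$ still cover $Q$.

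The condition $\operatorname{FVG}(\Psi^{q/2})$, applied to the radii $3r_i$ and $R$, gives $m(B_i)\lesssim\Psi(3r_i)^{q/2}$. Hence $\kappa(x_i,3r_i)\lesssim m(B_i)^{1-2/q}$. Apply Lemma \ref{l:max} to $F=\theta(x,\cdot)$. We obtain $u\in\F$ with $|u-F|\lesssim\eta^{1/q}$ on $Q$ and
\[
\Gamma(u)(Q)\lesssim\sum_i\tau_i^2\,m(B_i)^{1-2/q}\lesssim\eta^{2/q}.
\]
The last step is immediate if $q=2$. If $q>2$, it follows from H\"older's inequality, since \VD{} gives $\sum_im(B_i)\lesssim\sum_iV(x_i,r_i)\le V(x,(A+1)R)$.

By \PI{}, the distance in $L^2(B(x,R))$ from $F$ to the constant functions is $\lesssim\eta^{1/q}$. Letting $\eta\to0$, we find that the continuous function $F$ is constant on $B(x,R)$. This is impossible, because $F$ vanishes only at $x$ and $x$ is not isolated.
\qed

\end{document}
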